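\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\cl{\mathcal{L}}
\def\cp{\mathcal{P}}
\def\cq{\mathcal{Q}}
\def\bu{\mathbf{u}}

\begin{document}

\title{A prime plus a product of two small factors:\\ the exponent $17/32$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For each $\epsilon>0$, all large integers $n$ have a representation
\[
n=p+ab
\]
with $a,b\le n^{0.4995}$ and $ab\le n^{17/32+\epsilon}$. Baker and Harman
obtained $0.55$ in place of $17/32=0.53125$. If no further condition is put on
the product, we can take $a,b\le n^{0.408}$. The main step is a lower bound
with a large constant for the primes in a short interval, obtained from
Linnik's identity and Watt's mean value theorem.

\vskip6pt\noindent
MSC (2020): 11N13 (Primary), 11N05, 11N36.
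\end{abstract}

\section{Introduction}

M.~Car asked whether all large integers $n$ have a representation
\begin{equation}\label{rep}
n=p+ab,\qquad \max(a,b)\le n^{\beta},
\end{equation}
with $p$ prime, $a,b$ positive integers, and a fixed $\beta<\frac12$.
Heath-Brown \cite{HB81} proved that they do, and that one may also require
\begin{equation}\label{size}
ab\le n^{\theta}
\end{equation}
for any $\theta>\frac34$. Baker and Harman \cite{BH} extended the range to
$\theta>0.55$, which appears to be the best result so far. Their argument
takes $\beta$ sufficiently close to $\frac12$ and gives no numerical value.
We improve both exponents.

\begin{theorem}\label{T1}
Let $\epsilon>0$. For all large $n$, \eqref{rep} and \eqref{size} can be
satisfied with
\[
\theta=\tfrac{17}{32}+\epsilon,\qquad \beta=0.4995 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\frac35<\theta<1$ and $\beta>\frac12\max(\theta,e^{-\theta/4})$. Then
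\eqref{rep} and \eqref{size} can be satisfied for all large $n$. In
particular, we may take $\theta=0.815$ and $\beta=0.408$.
\end{theorem}

We deduce Theorem \ref{T1} from the next result.

\begin{theorem}\label{T3}
Let $\epsilon>0$ be small and $y=x^{17/32+\epsilon}$. For all large $x$,
\[
\pi(x)-\pi(x-y)\ge 0.465\,\frac{y}{\log x}.
\]
\end{theorem}

The size of the constant is what matters here. We shall see that a lower bound
$cx^\theta/\log x$ for the number of primes in $(x-x^\theta,x]$ yields
\eqref{rep} and \eqref{size}, for some $\beta<\frac12$, as soon as
\begin{equation}\label{crit}
c>\frac4\theta\log 2\theta .
\end{equation}
No information on primes in short progressions is needed for this. For
example, the value $c=0.99$ for $\theta=0.55+\epsilon$ in \cite{BHP97} already
gives the main theorem of \cite{BH}.

Since \eqref{size} places a prime within $n^\theta$ of $n$, the natural goal
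is the exponent known for gaps between primes. This is $0.525$ by Baker,
Harman and Pintz \cite{BHP}, and $0.52$ in a preprint of Li \cite{Li}. We do
not reach it. At $\theta=0.525$ condition \eqref{crit} asks for
$c>0.3717\ldots$, while \cite{BHP} gives $0.09$ and \cite{Li} states $0.249$.

We now fix notation. Put $\cl=\log x$, let $\rho$ be the indicator function of
the primes, and let $\psi(\cdot,z)$ be that of the integers coprime to
$P(z)=\prod_{p<z}p$. The constant $A$ is arbitrarily large, and $B$ is a
constant which may change from line to line. All coefficients are real and
\emph{divisor-bounded}, that is, $O(d(n)^B)$. In sections 2--6,
\begin{gather*}
y=x^{17/32+\epsilon},\quad y_0=x\exp(-3\cl^{1/3}),\quad
T=x^{15/32-\epsilon/2},\quad T_0=\exp(\cl^{1/3}),\\
w=\exp(\cl^{9/10}),\qquad z_0=x^{1/16},\qquad z=x^{17/128}.
\end{gather*}
An integer is \emph{rough} if it exceeds $1$ and is coprime to $P(z_0)$. We
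call $f$ \emph{regular} if, for every $A$,
\[
\sum_{x-y<n\le x}f(n)=\frac{y}{y_0}\sum_{x-y_0<n\le x}f(n)+O(y\cl^{-A}).
\]

Sections 2 and 3 provide regular functions, and section 4 classifies the
factorizations which escape these estimates. In section 5 we construct a
regular minorant of $\rho$, and in section 6 we bound its deficit. No
numerical integration is used. Section 7 contains the deduction of Theorems
\ref{T1} and \ref{T2}.

Linnik's identity with sifted variables was applied to short intervals by
Heath-Brown \cite{HB88}. The use of Watt's theorem follows \cite{BHP}, and
section 3 adapts the method of Harman \cite{GH}. In section 7 we switch the
r\^oles of two primes, as in Chen's theorem and in the work of Friedlander
\cite{Fr} and Baker and Harman \cite{BH98} on smooth shifted primes.

\section{Mean and Large Values of Dirichlet Polynomials}

We write $M(s)=\sum_{m\asymp M}a_mm^{-s}$, where $M\le x^B$, and similarly for
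other letters. In this section and the next, $s=\frac12+it$.

\begin{lemma}\label{mv}
For $1\le V\le x$ we have $\int_0^V|M(s)|^2dt\ll(M+V)\cl^B$. If
$|M(s)|\ge M^{1/2}W$ at $R$ points $t\in[0,T]$ spaced at least $1$ apart, then
\[
R\ll\cl^B\left(W^{-2}+T\min(M^{-1}W^{-2},\,M^{-2}W^{-6})\right).
\]
\end{lemma}

\begin{proof}
These are the mean value theorem and Huxley's large values theorem
\cite[Chapter 9]{IK}.
\end{proof}

\begin{lemma}\label{vk}
If $w\ll P\le x$, $P'\le 2P$ and $T_0\le t\le T$, then
\[
\sum_{P<p\le P'}p^{-s}\ll P^{1/2}\cl^{-A}.
\]
\end{lemma}

\begin{proof}
This comes from the Vinogradov--Korobov region; see \cite[Lemma 1.5]{GH}.
\end{proof}

\begin{lemma}\label{watt}
Let $K(s)=\sum_{K<k\le K'}k^{-s}$ with $K'\le2K$, and let $T_0\le V\le T$,
$\eta>0$. If $K\le4V$, then
\[
\int_{V/2}^V|K(s)|^4|N(s)|^2dt\ll x^\eta(V+N^2V^{1/2}).
\]
If $K>4V$, then $K(s)\ll K^{1/2}/V$ for $V/2\le t\le V$.
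\end{lemma}

\begin{proof}
The first bound is Watt's theorem \cite{Watt}, transferred from $\zeta(s)$ to
its partial sums by Perron's formula as in \cite{BHP}. The second is the first
derivative test.
\end{proof}

We measure lengths in powers of $z_0$, so that a factorization of $x$
corresponds to a vector $\bu=(u_1,\dots,u_k)$ of positive numbers with sum
$16$. For a multiset $J$ of indices, write $u_J=\sum_{i\in J}u_i$, counted
with multiplicity. Call $\bu$ \emph{critical} if there are positive
\emph{weights} $v_1,\dots,v_k$ with sum $16$ such that, for every non-empty
multiset $J$,
\begin{equation}\label{def}
v_J<8\quad\Longrightarrow\quad u_J<\frac{15v_J}{8+v_J}.
\end{equation}

\begin{lemma}\label{II}
Let $\mathcal K$ be a fixed compact set of vectors which are not critical.
Suppose that $M_i=z_0^{u_i}$ $(1\le i\le k)$, that $M_1\cdots M_k\asymp x$,
and that $\bu$ is within $o(1)$ of $\mathcal K$. If one $M_i(s)$ is a sum over
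primes as in Lemma \ref{vk}, then, uniformly,
\[
\int_{T_0}^T|M_1(s)\cdots M_k(s)|\,dt\ll x^{1/2}\cl^{-A}.
\]
\end{lemma}

\begin{proof}
Suppose that the bound fails, for some $A$, along a sequence $x\to\infty$. We
may ignore points where some $|M_i(s)|<x^{-2}$. Dyadic subdivision gives
numbers $d_i$ and $R$ well-spaced points at which
$|M_i(s)|\asymp M_i^{1/2}z_0^{-d_i}$, where
\[
R\gg z_0^{D}\cl^{-A-k},\qquad D=d_1+\dots+d_k .
\]
Each $z_0^{d_i}$ is $\gg\cl^{-B}$, so by Lemma \ref{vk} the number $z_0^D$
exceeds every fixed power of $\cl$. Also $D\ll1$. Pass to a subsequence on
which $\bu$, $D$ and $v_i=16d_i/D$ converge, and use the same letters for the
limits. Then $\bu\in\mathcal K$, $v_i\ge0$ and $\sum v_i=16$.

Let $v_J<8$, and apply Lemma \ref{mv} to $\prod_{i\in J}M_i(s)$. The term
$W^{-2}$ is smaller than $R$ by more than any power of $\cl$, so the second
term must dominate. With $\tau=\frac{15}2-8\epsilon$ we obtain in the limit
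\[
u_J\le\tau-\tfrac18D(8-v_J),\qquad 2u_J\le\tau+\tfrac18D(3v_J-8).
\]
Taking many copies of $i$ in the first inequality shows that $v_i>0$. If
$v_J\ge\frac83$, we eliminate $D$ and get $u_J\le2\tau v_J/(8+v_J)$. If
$v_J<\frac83$, we apply this to a multiple of $J$ with weight in
$[\frac83,8)$, which gives a stronger bound. Thus $\bu$ is critical, a
contradiction.
\end{proof}

Given a critical vector and its weights, call an index $j$ \emph{heavy} if the
other indices can be split into two sets, each of weight less than $8$.
Otherwise call $j$ \emph{light}. Put $\xi_i=15u_i-8v_i$, so that
$\sum\xi_i=112$.

\begin{lemma}\label{basic}
Let $\bu$ be critical.

(i) If $v_J<8$, then $\xi_J<49$.

(ii) If $v_j<8$, then $u_j<15v_j/(16-v_j)$.

(iii) If $j$ is heavy, then $v_j\ge2$ and $u_j>2$.

(iv) If $j$ is light and the other indices are split into non-empty sets $I$
and $I'$, then $|u_I-u_{I'}|>1$.
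\end{lemma}

\begin{proof}
The inequality $225v\le(8+v)(49+8v)$ is equivalent to $(v-7)^2\ge0$, and gives
(i). For (ii), apply \eqref{def} to $h$ copies of $j$, where
$8-v_j\le hv_j<8$. If $j$ is heavy, then $\xi_j>112-98=14$. Since $4\xi_j>49$,
we have $v_j\ge2$, and so $15u_j>30$. In (iv) we may suppose $v_{I'}\ge8$.
Then $v_I\le8-v_j$, and by (ii)
\[
u_I<\frac{15(8-v_j)}{16-v_j}<\frac{15-u_j}2 .
\]
Hence $u_{I'}-u_I=16-u_j-2u_I>1$.
\end{proof}

\section{Sieve Estimates}

\begin{lemma}\label{perron}
Let $F(s)=\sum_{n\asymp x}f(n)n^{-s}$. If
$\int_{T_0}^T|F(s)|\,dt\ll x^{1/2}\cl^{-A}$ for every $A$, then $f$ is
regular.
\end{lemma}

\begin{proof}
Apply Perron's formula, truncated at height $T$, to both intervals (compare
\cite[Chapter 7]{GH}). For $h=y$ or $y_0$, the kernel $(x^s-(x-h)^s)/(hs)$ is
$O(x^{-1/2})$, which disposes of $|t|\ge T_0$. For $|t|\le T_0$ it equals
$x^{s-1}+O(T_0y_0x^{-3/2})$, so the main terms agree and the errors are
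admissible.
\end{proof}

The next result is a special case of \cite[Lemma 9]{BHP}.

\begin{lemma}\label{three}
Let $M,N\ll x^{1/2}$, $w\ll P\ll z_0$, $P'\le2P$ and $MNP\asymp x$. Then the
coefficients of $M(s)N(s)\sum_{P<p\le P'}p^{-s}$ form a regular function.
\end{lemma}

\begin{proof}
We use Lemma \ref{perron}. If $P\le x^{1/32}$, then $M,N\gg T$, and Lemmas
\ref{mv} and \ref{vk} with Cauchy's inequality suffice. Otherwise the lengths
correspond, up to $o(1)$, to a vector with $u_1,u_2\le8$ and
$\frac12\le u_3\le1$. Here $|u_1-u_2|\le1$, so the vector is not critical by
Lemma \ref{basic}(iii), (iv). Now apply Lemma \ref{II}.
\end{proof}

\begin{lemma}\label{I}
Let $a$ and $b$ be supported on $m\asymp M$ and $n\asymp N$, with
$M\ll x^{1/2}$. Let $U_i$ be the restriction of $\psi(\cdot,z_0)$ to
$[N_i,2N_i)$, where $z_0\ll N_i\ll x/z_0$. The following functions are
regular:

(i) $a*b*U_1$, if $N\ll z^2$;

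(ii) $a*b*U_1*U_2$, if $N\ll z$;

(iii) $\psi(\cdot,z_0)$.
\end{lemma}

\begin{proof}
By Cauchy's inequality and Shiu's bound for divisor sums \cite{Shiu}, a set of
relative density $\Delta$ in $(x-h,x]$, where $h=y$ or $y_0$, contributes
$O(\Delta^{1/2}h\cl^B)$ to any divisor-bounded sum. We use this remark twice.

Write $\eta=\epsilon/100$ and $D=\max(1,x^{1/2}/M)$. Expand
\[
\psi(n_i,z_0)=\sum_{\substack{n_i=d_i\ell_i\\ d_i\mid P(z_0)/P(w)}}
\mu(d_i)\psi(\ell_i,w).
\]
In (i) and (iii) we put $d_2=1$, and in (iii) also $M=N=1$.

Suppose first that $d_1d_2>D$. List the primes of $d_1$ in decreasing order,
followed by those of $d_2$ in decreasing order. Let $p$ be the first prime at
which the running product exceeds $D$, and let $d'$ be the product before it.
Then $w\le p<z_0$, $md'\ll x^{1/2}$ and $md'p\gg x^{1/2}$. Thus Lemma
\ref{three} applies to $md'$, $p$ and the product of the other variables, once
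the conditions linking them are removed.

To remove these conditions, split each of the boundedly many variables into
intervals $(V,(1+\Delta)V]$, with $\Delta=\cl^{-C}$, and impose the conditions
on the endpoints. An integer affected by this change has one of two
properties. Either it has a divisor $V(1+O(\Delta))$ for one of $O(1)$ fixed
values $w\ll V\ll x/w$, or it is divisible by $pp'$ with $w\le p,p'<z_0$ and
$p'/p=1+O(\Delta)$. Such integers have relative density $O(\Delta\cl)$ in each
interval; when $V>x^{1/2}$ we count using the complementary divisor. They are
negligible for large $C$.

Now suppose that $d_1d_2\le D$. Write
\[
\psi(\ell_i,w)=\sum_{\ell_i=e_ik_i,\ e_i\mid P(w)}\mu(e_i).
\]
Terms with $e_i>x^\eta$ occur only for integers with a divisor $e\mid P(w)$ in
$(x^\eta,wx^\eta]$. By Rankin's method these have relative density
$O(\exp(-\cl^{1/20}))$, so we may omit them. Absorb the $d_i$ and $e_i$ into
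$m$, so that now $M\ll x^{1/2+2\eta}$. In case (iii) we finish by counting
multiples of $m$.

In cases (i) and (ii), separate the variables as before. We are left with
$F=MNK_1$ or $F=MNK_1K_2$, where the $K_i(s)$ are as in Lemma \ref{watt} and
$K_i\ll x/z_0$. Consider the integral of $|F|$ over $[V/2,V]$. If some
$K_i>4V$, it is
\[
\ll K_i^{1/2}V^{-1/2}(V+x/K_i)^{1/2}\cl^B\ll x^{1/2}\cl^{-A}.
\]
Otherwise we use H\"older's inequality in the forms
\begin{align*}
\int|MNK_1|&\le\Big(\int|M|^2\Big)^{1/2}\Big(\int|N|^4\Big)^{1/4}
\Big(\int|K_1|^4\Big)^{1/4},\\
\int|MNK_1K_2|&\le\Big(\int|M|^2\Big)^{1/2}
\prod_{i=1}^2\Big(\int|K_i|^4|N|^2\Big)^{1/4}.
\end{align*}
By Lemmas \ref{mv} and \ref{watt}, both are
$\ll x^{1/4+3\eta}(z^4T)^{1/4}=x^{1/2+3\eta-\epsilon/8}$. Lemma \ref{perron}
completes the proof.
\end{proof}

\section{The Critical Vectors}

Lemma \ref{I} will leave only vectors satisfying
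\begin{equation}\label{left}
k\ge7,\qquad u_1\ge\dots\ge u_k\ge1,\qquad u_1+u_2+u_5\le8 .
\end{equation}
Write $g_i=u_i-u_{i+1}$. For $k=7$ the last condition reads
\begin{equation}\label{seven}
g_1+2g_2+g_3+g_5\le u_7 .
\end{equation}

\begin{lemma}\label{class}
A critical vector satisfying \eqref{left} has one of the following properties.

(a) $k=7$ and $u_7\ge2$.

(b) $k=7$, and one of $g_1,g_3,g_5$ exceeds the sum of the other two by at
least $1$.

(c) $k=8$ and $u_7\ge2$.

(d) $k=8$, $2\le u_6\le u_1\le\frac73$ and
$\sum_{i\le6}(u_1-u_i)+u_7-u_8\le\frac7{45}$.

(e) $k\ge8$, and there are $m\in\{4,5,6,7\}$ and positive integers $r_i$ with
sum $2m$, such that $r_i+r_j\le m-1$ for $i\ne j$, $u_i\ge2$ whenever
$r_i\ge2$, and
\[
u_J\le\frac{15(m-1)}{2m-1}\quad\text{for every multiset $J$ with } r_J=m-1 .
\]
\end{lemma}

\begin{proof}
Let $k=7$ and $u_7<2$. The index $7$ is light, so all the numbers
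$|g_1\pm g_3\pm g_5|$ exceed $1$ by Lemma \ref{basic}(iv). If (b) failed, the
two smallest of $g_1,g_3,g_5$ would together exceed the largest by more than
$1$. All three would then exceed $1$, contrary to \eqref{seven}.

From now on $k\ge8$. Given two indices, choose a third which is at least $5$.
The complement $J$ of these three has $u_J\ge8$ by \eqref{left}, so $v_J\ge8$
by \eqref{def}. Hence \emph{every pair has weight less than $8$}. By Lemma
\ref{basic}(ii), every $v_i>1$.

Let $H$ be the set of heavy indices, $a=|H|$ and $b=k-a$. If $b\le1$, then (c)
holds by Lemma \ref{basic}(iii). Suppose that $b\ge2$. Then $2a+b<16$, so
$a\le6$. Call $G\subset H$ \emph{central} if both $G$ and $H\setminus G$ have
weight less than $8$. Central sets exist. For $a\le4$, split $H$ into sets of
at most two elements. For $a=5$ we have $v_H<13$, and we take the three
smallest weights. For $a=6$ we have $v_H<14$, and every triple is central.

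Add the light indices one at a time to a central set $G$. The weight passes
from below $8$ to above $8$. It must take the value $8$, since an index at
which it jumped over $8$ would be heavy. We obtain a partition of all the
indices into two sets of weight $8$, each containing a light index. Light
indices on opposite sides have equal weight: otherwise we could delete the
larger, move the smaller into its place, and conclude that the larger is
heavy. So all light indices have the same weight $\nu$, and
\begin{equation}\label{mult}
8-v_G\ \text{is a positive multiple of $\nu$ for every central $G$.}
\end{equation}
Delete one light index from each side. By Lemma \ref{basic}(i), one of the two
has $\xi_j>7$. Seven copies of it cannot have weight less than $8$, and so
$\nu\ge\frac87$.

If every $v_i$ is a multiple of $\nu$, then $8=m\nu$ with $k/2\le m\le7$, and
(e) holds with $r_i=v_i/\nu$. We now go through the values of $a$. Let $h$ and
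$l$ be the largest values of $\xi_i$ on heavy and light indices respectively.

\smallskip\noindent
\emph{Case 1: $a\le3$.} For each $i\in H$ there is a set $G\not\ni i$ such
that $G$ and $G\cup\{i\}$ are central. By \eqref{mult}, we have (e).

\smallskip\noindent
\emph{Case 2: $a=4$.} All pairs in $H$ are central, so the heavy weights are
congruent modulo $\nu$. If some triple in $H$ has weight less than $8$, it is
central and (e) follows. Otherwise $v_H\ge\frac{32}3$, which forces $b=4$ and
$\nu\le\frac43$. The largest heavy weight $v$ then satisfies
\[
4-\nu\le v\le8-4\nu\le4-\tfrac12\nu ,
\]
and $8-2v$ is a multiple of $\nu$. If $v=4-\frac12\nu$, then $\nu=\frac87$ and
$v=3\nu$, giving (e). If not, all heavy weights equal $4-\nu$. For
$\nu=\frac43$ we again have (e). For $\nu<\frac43$, Lemma \ref{basic}(i) gives
$2h+l<49$ and $h+4l<49$. Hence $h+l<28$, contradicting $4(h+l)\ge112$.

\smallskip\noindent
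\emph{Case 3: $a=5$.} A central triple has weight at least $6>8-2\nu$, hence
exactly $8-\nu$. Since $v_H\le16-3\nu\le\frac{88}7$, a triple omitting the
largest heavy weight $v'$ has weight at most $\frac34(\frac{88}7-2)<8$. So the
other four heavy weights all equal $v=(8-\nu)/3\le2\nu$, and
$v'=2v-(b-2)\nu$. If $v=2\nu$, we have (e). Otherwise $v'+2v<3v+\nu=8$, so
this triple is central too. Then $v'=v=(b-2)\nu$, and (e) holds.

\smallskip\noindent
\emph{Case 4: $a=6$.} Every triple in $H$ has weight $8-\nu$. Thus $b=2$, and
all heavy weights equal $v=(8-\nu)/3\in[2,\frac{16}7]$. If $v=2$, then $\nu=2$
and we have (e). Otherwise $2v+2\nu<8$. Hence $3h<49$ and $2h+2l<49$, so that
\[
6h+2l-112<\tfrac73,\qquad \tfrac1{15}(h+8v)<\tfrac73 .
\]
Unless (c) holds, $H=\{1,\dots,6\}$, and these inequalities give (d).
\end{proof}

\section{A Prime-Detecting Sieve}

In this section products of arithmetic functions are Dirichlet convolutions,
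and $1$ is the identity for convolution. All the functions are bounded on
$[2,x]$ and supported there on rough integers. Rough integers which are not
squarefree contribute $O(h/z_0+x^{1/2})$ to an interval of length $h$. We
therefore state all identities and inequalities for squarefree $n\le x$ only.

Let $Z$ be the indicator function of the integers $n>1$ coprime to $P(z)$. We
truncate Linnik's identity after four terms:
\[
\lambda=Z-\tfrac12Z^2+\tfrac13Z^3-\tfrac14Z^4 .
\]
An integer $n\le x$ counted by $Z$ has $j\le7$ prime factors, and for
$j=1,\dots,7$ we find that
\begin{equation}\label{values}
\lambda(n)=1,\ 0,\ 0,\ 0,\ -24,\ -240,\ -1560 .
\end{equation}
So $\lambda\le\rho$. We shall modify $\lambda$ slightly to make it regular.

Let $Y$ be the indicator function of the primes in $[z_0,z)$, and $X$ that of
all other rough integers.

\begin{lemma}\label{expand}
There are constants $0\le\gamma_{k,a}\le1$ such that
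\[
\lambda=\sum_{k\le16}\frac{(-1)^{k-1}}k\sum_{a\le4}
\gamma_{k,a}\binom kaX^aY^{k-a}.
\]
\end{lemma}

\begin{proof}
By inclusion and exclusion, $1+Z=(1+X+Y)e^{-Y}$. Hence
\[
-Z=(-X)e^{-Y}+\sum_{j\ge2}\frac{j-1}{j!}(-Y)^j
\]
has non-negative coefficients as a power series in $-X$ and $-Y$. So has
$-\lambda=\sum_{j\le4}(-Z)^j/j$, which has degree $4$ in $X$. Its coefficients
are at most those of $-\log(1+Z)=Y+\sum_{k\ge1}(-X-Y)^k/k$.
\end{proof}

Thus $\lambda(n)$ is a sum over ordered factorizations $n=n_1\cdots n_k$ into
rough integers. Each has sign $(-1)^{k-1}$ and size at most $1/k$, and all but
at most four of the factors are counted by $Y$. The term $k=1$ is regular by
Lemma \ref{I}(iii). For $k\ge2$, split the sum into $O(\cl^{16})$
\emph{boxes}, by specifying for each variable its type ($X$ or $Y$) and a
range $[N_i,2N_i)$, with $N_i/z$ an integral power of $2$. Relabel so that
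$N_1\ge\dots\ge N_k$. Then $N_5<z$ if $k\ge5$, and a variable with $N_i\ge z$
has coefficient $\psi(\cdot,z_0)$.

Suppose that $N_1N_2N_5$ is at least the product of the other $N_i$, with
$N_5=1$ if $k\le4$. This is always so for $k\le6$. If $N_2\ge z$, the box is
regular by Lemma \ref{I}(ii) with $N=N_5$. If $N_2<z$, then $N_1\ge z$, and we
use Lemma \ref{I}(i) with $N=N_2N_5$.

The remaining boxes satisfy \eqref{left} up to $o(1)$. Together with
\eqref{left}, the cases of Lemma \ref{class} define finitely many compact
polytopes $\cp$. Fix a small $\eta>0$. By Lemmas \ref{II} and \ref{perron}, a
box at distance at least $\eta$ from every $\cp$ is regular. Assign each of
the other boxes to a polytope within distance $\eta$. We obtain
\[
\lambda=\lambda_0+\sum_{\cp\ \mathrm{odd}}E_\cp-\sum_{\cp\ \mathrm{even}}E_\cp ,
\]
where $\lambda_0$ is regular, $E_\cp\ge0$, and the parity of $\cp$ is that of
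$k$. Here $E_\cp(n)$ is at most $(k-1)!$ times the number of factorizations of
$n$ into rough integers $n_1>\dots>n_k$, with $n_5<z$, whose exponent vector
is within $2\eta$ of $\cp$.

The odd terms can simply be discarded. For the even terms we need regular
majorants. Let $k=2t$, and merge $n_2,\dots,n_{t-1}$ into the single rough
variable $n'=n_2\cdots n_{t-1}$. Let $\cp'$ be the image of $\cp$ in the $t+3$
coordinates
\[
u_1,\quad u'=u_2+\dots+u_{t-1},\quad u_t,\ \dots,\ u_k,
\]
and let $\mu_\cp$ bound the number of factorizations which merge to the same
tuple. Consider the dyadic boxes for $(n_1,n',n_t,\dots,n_k)$ containing a
tuple which arises in this way from some $n\in(x/2,x]$. Define $E_\cp^+(n)$ to
be $\mu_\cp(k-1)!$ times the number of factorizations of $n$ into rough
integers lying in these boxes. Then $E_\cp\le E_\cp^+$ on $(x/2,x]$.

With $j=\max(t,5)$, the ordering of the factors gives
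$n_1n'n_j\ge n^{1/2}$ and $n_j<z$. Hence $E_\cp^+$ is regular, by Lemma
\ref{I}(ii) with $n_1$ and $n'$ as the sifted variables. So
$\lambda^*=\lambda_0-\sum_{\cp\ \mathrm{even}}E_\cp^+$ is regular, and on
$(x/2,x]$
\begin{equation}\label{sandwich}
\lambda-\sum_{\cp\ \mathrm{odd}}E_\cp-\sum_{\cp\ \mathrm{even}}E_\cp^+
\le\lambda^*\le\rho .
\end{equation}

We sum the left side over $(x-y_0,x]$ by the prime number theorem. Rough
integers near $z_0^u$ have density $\omega(u)/\log z_0$, where $\omega$ is
Buchstab's function. Let $\Omega$ denote the product of the values of $\omega$
at all coordinates, and put
\[
\Delta(\cp)=
\begin{cases}
16\,(k-1)!\int_\cp\Omega&(k\text{ odd}),\\[2pt]
16\,\mu_\cp(k-1)!\int_{\cp'}\Omega&(k\text{ even}).
\end{cases}
\]
The integration is over all coordinates but one. Write
$(1-\Delta_0+o(1))y_0/\cl$ for the sum of $\lambda$. Since $\eta$ is
arbitrary, \eqref{sandwich} gives
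\begin{equation}\label{lower}
\pi(x)-\pi(x-y)\ge\Big(1-\Delta_0-\sum_\cp\Delta(\cp)-o(1)\Big)\frac y\cl .
\end{equation}

\section{Application to Theorem \ref{T3}}

\begin{lemma}\label{L0}
We have $\Delta_0<0.457$.
\end{lemma}

\begin{proof}
Let $F_0=1$ and $F_j(t)=\int_0^tF_{j-1}(v)(1+v/j)^{-1}dv$. By the usual
Buchstab recursion, the integers near $x$ with exactly $j+1$ prime factors,
all at least $z$, have density $F_j(\frac{128}{17}-j-1)/(j!\,\cl)$. So
\eqref{values} gives
\[
\Delta_0=F_4(\tfrac{43}{17})+2F_5(\tfrac{26}{17})+\tfrac{13}6F_6(\tfrac9{17}).
\]
We claim that $F_j(t)\le t^j/(j!\,q_j(t))$ for $0\le t\le3$, where
\begin{gather*}
q_1=\frac{30+36t+9t^2}{30+21t+t^2},\qquad q_2=1+\frac{2t}3+\frac{t^2}{36},
\qquad q_3=1+\frac{3t}4+\frac{t^2}9,\\
q_4=1+\frac{4t}5+\frac{t^2}6+\frac{t^3}{144},\qquad
q_5=1+\frac{5t}6+\frac{t^2}5 .
\end{gather*}
For $j=1$, the derivative of $t/q_1-\log(1+t)$ is
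$9t^5(1+t)^{-1}(30+36t+9t^2)^{-2}\ge0$. On differentiating, the inductive step
reduces to
\[
(q_j-tq_j'/j)(1+t/j)\,q_{j-1}\ge q_j^2 .
\]
For $j=3,4,5$ this holds coefficient by coefficient. For $j=2$ it becomes
$t^3(720+258t-69t^2-t^3)\ge0$, which is true on $[0,3]$. Using also
$F_6(t)\le t^6/720$, we get $\Delta_0<0.4059+0.0509+0.0001$.
\end{proof}

For the other terms we use two facts. First,
$\omega(u)\le\omega^+(u)=\max(1/u,4/7)$; see \cite[Lemma 2.10]{Wu}. The
corresponding product $\Omega^+$ is log-convex, so its mean over a simplex is
at most the mean of its values at the vertices. Second, suppose that a
unimodular affine change of variables turns the relation $\sum u_i=16$ into
$c_0t_0+\dots+c_dt_d=S$, with all $c_i>0$. Then the simplex $t_i\ge0$ has
measure
\begin{equation}\label{vol}
\frac{S^d}{d!\,c_0\cdots c_d}.
\end{equation}

\begin{lemma}\label{L7}
The polytopes with $k=7$ contribute less than $0.027$ to $\sum\Delta(\cp)$.
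\end{lemma}

\begin{proof}
In case (a), $\Delta(\cp)\le16\cdot2^6(4/7)^7/7!<0.0041$.

In case (b), let $g_i$ be the largest of $g_1,g_3,g_5$, and let $g_j,g_l$ be
the others. Put $t_0=g_i-g_j-g_l-1$, and let $t_1\ge0$ be the difference of
the two sides of \eqref{seven}. The relation $\sum u_i=16$ becomes
\[
(i+7)t_0+7t_1+16g_2+(i+j+14)g_j+(i+l+14)g_l+4g_4+6g_6=9-i .
\]
By \eqref{vol}, $16\cdot6!$ times the measure is less than $0.542$, $0.0702$
and $0.0047$ for $i=1,3,5$ respectively.

For $i=1$, five vertices have all coordinates at least $\frac74$, and the
other two have $\Omega^+=(4/7)^4$ and $(4/7)^6$. The mean is less than
$0.035$. For $i=3$, the vertex values are at most $0.0285$, $0.0199$,
$0.0199$, $0.0242$, $0.0256$, $0.1067$, $0.0349$, with mean less than $0.038$.
For $i=5$ we have $u_5\ge2$, so $\Omega\le(4/7)^5$. The total is less than
$0.0041+0.0190+0.0027+0.0003$.
\end{proof}

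\begin{lemma}\label{L8}
The polytopes with $k\ge8$ contribute less than $0.05$ to $\sum\Delta(\cp)$.
\end{lemma}

\begin{proof}
In cases (c) and (d), and in (e) with $m=4$, we have $k=8$ and
$u_2\le\frac52$. Each of $n_2,n_3$ has at most two prime factors, so we take
$\mu_\cp=3$. On $\cp'$ we have $u_1\ge u'/2\ge u_4$.

In case (c), use as variables the successive differences of
$u_1,u'/2,u_4,\dots,u_7,2$, together with $u_8-1$. The Jacobian is $2$, the
coefficients are $1,3,4,5,6,7,1$, and $S=1$. As $16\cdot7!/6!=112$,
\[
\Delta(\cp)\le112\cdot3\cdot(4/7)^6\cdot2/2520<0.0093 .
\]

In case (d), use $u_1$ and the five non-negative variables $2u_1-u'$,
$u_1-u_4\le u_1-u_5\le u_1-u_6$ and $u_7-u_8$. The Jacobian is $\frac12$, and
\[
\Delta(\cp)\le16\cdot7!\cdot3\cdot\Big(\frac47\Big)^5\cdot
\frac13\cdot\frac12\cdot\frac{(7/45)^5}{5!\,3!}<0.0004 .
\]

In case (e), write
\[
\kappa=\frac{15}{2m-1},\qquad\delta_i=r_i\kappa-u_i,\qquad
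S=\sum_i\delta_i=\kappa-1 .
\]
Call $i$ a \emph{unit} if $r_i=1$. Units satisfy $0\le\delta_i\le S$.

If $m=4$, all eight indices are units. We use the successive differences of
$\kappa,u_1,u'/2,u_4,\dots,u_8$, whose coefficients are $8,7,5,4,3,2,1$. At
each vertex $\Omega^+\le(4/7)^6$, so
\[
\Delta(\cp)\le112\cdot3\cdot(4/7)^6\cdot2(8/7)^6/6720<0.0078 .
\]

Now let $m\ge5$. Write $m-1=qr_i+r'$ with $0\le r'<r_i$, and put $c_i=r'/q$
and $C=\sum c_i$. Taking $q$ copies of $i$ and $r'$ copies of a unit $j$ in
(e), we find that
\begin{equation}\label{shift}
\delta_i+c_i\delta_j\ge0 .
\end{equation}
Let $\ell$ be the number of units, not counting merged ones if $k$ is even.
Listing the possible $(r_i)$ shows that always $c_i\le2$ and $\ell\ge C+2$.
Hence $-2S\le\delta_i\le S$. The units come last, since $\kappa<2$. For $m=5$
the other $r_i$ are equal, and for $m\ge6$ we have $3S<\kappa$. So the $r_i$
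are non-increasing.

Let $\delta_j$ be the least $\delta_i$ among the $\ell$ units. As variables we
take $\delta_j$, the successive differences of these units, and the left sides
of \eqref{shift} for the other coordinates (summed over the merged indices in
the case of $u'$). Their coefficients are $\ell-C$, then $\ell-1,\dots,1$, and
then $1,\dots,1$.

For odd $k$, \eqref{vol} gives
$\Delta(\cp)\le16S^{k-1}/((\ell-C)(\ell-1)!)$. There are one, four and eight
such polytopes for $m=5,6,7$. Each contributes less than $2\cdot10^{-5}$,
$10^{-5}$ and $10^{-6}$ respectively, so their total is below $0.0001$.

For $k=2t$, the $\delta_i$ of the $\ell$ units have sum at most
$S\ell/(\ell-C)$. By convexity each of them satisfies
$1/u_i\le\kappa^{\delta_i/S-1}$. The other $t+3-\ell$ coordinates are at least
$2$. Therefore
\begin{equation}\label{formula}
\Delta(\cp)\le\frac{16\,\mu_\cp(k-1)!\,S^{t+2}}{(t+2)!\,(\ell-C)(\ell-1)!}
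\Big(\frac47\Big)^{t+3-\ell}\kappa^{\ell/(\ell-C)-\ell}.
\end{equation}
Since $u_i\le r_i\kappa+c_iS$, a merged factor $n_i$ has at most $r_i$ prime
factors, except that three are possible when $m=5$ and $r_i=2$. This gives the
values of $\mu_\cp$ in the following table, which lists all even cases with
$m=5,6$. Exponents denote repetition.
\[
\begin{array}{c|l|c|c|c|c}
m&(r_i)&\ell&C&\mu_\cp&\text{bound from \eqref{formula}}\\ \hline
5&2^2,1^6&5&0&4&0.0139\\
5&3,1^7&5&1&1&0.0050\\
5&1^{10}&7&0&1&0.0004\\
6&2^4,1^4&4&2&3&0.0065\\
6&3,2^2,1^5&5&3&3&0.0025\\
6&2^2,1^8&6&1&6&0.0008\\
6&3,1^9&6&2&1&0.0002\\
6&1^{12}&8&0&1&0.0001
\end{array}
\]
The last column has sum $0.0294$.

For $m=7$ we may always take $\mu_\cp=15$. The cases with $k=8$ are
\[
(2^6,1^2),\quad(3,2^4,1^3),\quad(3^2,2^2,1^4),\quad(3^3,1^5),\quad(4,2^3,1^4),
\]
with $(\ell-C)(\ell-1)!=2,6,24,120,12$. By \eqref{formula} they contribute
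less than $0.0017$. The eight cases with $k\ge10$ have $\ell\ge6$ and $C\le2$,
and contribute less than $0.0003$ together.

Altogether we have at most
$0.0093+0.0004+0.0078+0.0001+0.0294+0.0020=0.049$.
\end{proof}

By Lemmas \ref{L0}--\ref{L8}, the constant in \eqref{lower} exceeds
$1-0.457-0.027-0.05=0.466$. This proves Theorem \ref{T3}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In this section $\cl=\log n$ and $y=n^\theta$, with $\frac12<\theta<1$ fixed.

\begin{lemma}\label{PD}
Let $f(m)\ll1$ be supported on $m\le y^{1-\eta}$, where $\eta>0$. Given $A$,
there is a $C$ such that
\[
\sum_{d\le y^{1/2}\cl^{-C}}\mu^2(d)\max_{(l,d)=1}
\bigg|\sum_{(m,d)=1}f(m)\bigg(\sum_{\substack{p\le y/m\\ mp\equiv l\bmod d}}1
-\frac{\operatorname{li}(y/m)}{\phi(d)}\bigg)\bigg|\ll y\cl^{-A}.
\]
\end{lemma}

\begin{proof}
This is the theorem of Pan and Ding; see \cite[Lemma 2.3]{Wu}.
\end{proof}

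\begin{lemma}\label{switch}
Fix $\alpha\ge0$, $\eta>0$ and $0<\beta<\theta-\alpha$. Let $\cq$ be a set of
integers $q\asymp n^\alpha$ coprime to $nP(n^\eta)$, with
$\sigma=\sum_{q\in\cq}1/q\gg\cl^{-B}$. The number of pairs $(q,p)$ such that
$q\in\cq$, $n-y\le p<n$, $q\mid n-p$, and $(n-p)/q$ has a prime factor
exceeding $n^\beta$, is at most
\[
\Big(\frac4\theta\log\frac{\theta-\alpha}\beta+o(1)\Big)\frac{\sigma y}\cl .
\]
\end{lemma}

\begin{proof}
For such a pair, $n-p=mp_1$ with $p_1>n^\beta$ and $m=qk\le yn^{-\beta}$.
Necessarily $(m,n)=1$ and $mn$ is even. For these $m$ let $f(m)$ be the number
of $q\in\cq$ dividing $m$, and put $f(m)=0$ otherwise. Then $f(m)\ll1$.

Let $\lambda_d^+$ be the upper bound linear sieve weights of level
$D=y^{1/2}\cl^{-C}$, supported on $d\mid P(D^{1/2})$; see
\cite[Chapter 12]{FI}. They do not depend on $m$. By Lemma \ref{PD}, the
number of pairs is at most
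\begin{align*}
\sum_mf(m)&\sum_{p_1\le y/m}\ \sum_{\substack{d\mid n-mp_1\\(d,n)=1}}\lambda_d^+\\
&=\sum_mf(m)\operatorname{li}(y/m)\sum_{(d,mn)=1}\frac{\lambda_d^+}{\phi(d)}
+O(y\cl^{-A}).
\end{align*}
By the linear sieve and Mertens' theorem, the last inner sum is at most
\[
(e^\gamma+o(1))\prod_{p<D^{1/2},\ p\nmid mn}\frac{p-2}{p-1}
=(4+o(1))\frac{g(k)}{\log y},
\]
where $g(k)=0$ if $(k,n)>1$, and otherwise
\[
g(k)=\prod_{p\mid kn}\frac p{p-1}\prod_{p\nmid kn}\Big(1-\frac1{(p-1)^2}\Big).
\]
The factor of $g$ at each prime $p$ has mean $1$ over $k\bmod p$. For
$p\nmid2n$ it is a constant multiple of $1+\mathbf 1_{p\mid k}/(p-2)$.
Expanding the product, we obtain $\sum_{k\le K}g(k)=K+O(n^{o(1)})$ for
$K\le n$. Also, for fixed $\eta'>0$ and large $n$,
\[
\sum_{k\le n^{\eta'}}\frac{g(k)}k\le\frac n{\phi(n)}
\sum_{\substack{k\le n^{\eta'}\\(k,n)=1}}\frac1{\phi(k)}\ll\eta'\cl .
\]
Partial summation now gives, uniformly for $q\in\cq$,
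\[
\sum_{k\le yn^{-\beta}/q}\frac{g(k)}{k\log(y/qk)}
=\log\frac{\theta-\alpha}\beta+o(1),
\]
and the lemma follows on summing over $q$.
\end{proof}

\begin{lemma}\label{split}
If $v\le W^{3/2}$ has no prime factor exceeding $W$, then $v=ab$ with
$a,b\le W$.
\end{lemma}

\begin{proof}
We may suppose $v>W$, and it is enough to find a divisor in $[W^{1/2},W]$. If
no prime factor lies there, multiply the prime factors together one at a time
until the product first reaches $W^{1/2}$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{T1}.} We may suppose that $\epsilon$ is small.
Apply Lemma \ref{switch} with $\cq=\{1\}$, $\alpha=0$ and $\beta=0.4995$. We
have
\[
\frac{128}{17}\log\frac{17/32}{0.4995}<0.4641 .
\]
So Theorem \ref{T3} provides a prime $p\in[n-y,n)$ for which $n-p$ has no
prime factor exceeding $n^\beta$. Lemma \ref{split} with $W=n^\beta$ gives the
required factorization. The same argument establishes the criterion
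\eqref{crit} for $\frac12<\theta<\frac34$. \qed

\medskip\noindent
\emph{Proof of Theorem \ref{T2}.} We may suppose that $\beta<\frac12$. Let $J$
be a large integer, $\eta=(\theta-\frac12)/(J+1)$ and $\alpha=J\eta$, so that
$\theta-\alpha=\frac12+\eta$. Since $\beta>\frac13$, we can fix $J$ so that
\[
\frac4\theta\log\frac{\frac12+\eta}\beta<1,\qquad
\tfrac12+\eta<\tfrac32\beta,\qquad\theta+\eta\le2\beta .
\]
Let $\cq$ consist of the products of $J$ distinct primes in
$(\frac12n^\eta,n^\eta]$ which do not divide $n$. Then $\sigma\gg\cl^{-J}$.
For $\theta>\frac35$, the theorem of Perelli, Pintz and Salerno \cite{PPS}
gives
\[
\sum_{q\le n^{\theta-1/2-\eta}}\ \max_{(l,q)=1}
\bigg|\sum_{\substack{n-y\le k<n\\ k\equiv l\bmod q}}\Lambda(k)
-\frac y{\phi(q)}\bigg|\ll y\cl^{-A}.
\]
Hence there are $(1+o(1))\sigma y/\cl$ pairs $(q,p)$ with $q\in\cq$,
$n-y\le p<n$ and $q\mid n-p$. By Lemma \ref{switch}, for one of them $(n-p)/q$
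has no prime factor exceeding $n^\beta$. Since $(n-p)/q\ll n^{1/2+\eta}$,
Lemma \ref{split} writes it as a product of two factors, each at most
$n^\beta$.

Now multiply in the primes of $q$ one at a time, always into the smaller
factor. Before a prime $p_1$ is attached, that factor is at most
$(y/p_1)^{1/2}$. Afterwards it is at most
$(yp_1)^{1/2}\le n^{(\theta+\eta)/2}\le n^\beta$. We end with $n-p=ab\le y$
and $a,b\le n^\beta$. \qed

\end{document}
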